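# A short proof of the existence and uniqueness of higher rank Macdonald polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bechtloff Weising introduced non-symmetric Macdonald polynomials in several sets of variables, using Mackey decomposition and the intertwiners of the double affine Hecke algebra. We give a short, complete proof of his main theorem that uses neither tool and does not assume the classical rank one case. We compute the leading term of a Cherednik operator on polynomials with coefficients in any module of the affine Hecke algebra. The theorem then follows by linear algebra.

## 1. Introduction

### Previous results

The main theorem of [BW], Theorem 4.4 there, characterizes the higher rank non-symmetric Macdonald polynomials by their weights and leading terms. We restate it in Section 2. Its rank one case is the classical theorem of Macdonald and Cherednik [C1, M]. Dunkl and Luque [DL] proved an analogue for polynomials with values in an irreducible module of the finite Hecke algebra. Quasi-polynomial analogues appear in [SSV].

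The only argument for the higher rank theorem that I know is the one indicated in [BW]. It obtains a simple spectrum by Mackey decomposition, and then builds the polynomials by induction with intertwiners, the method of Knop, Sahi and Cherednik (see [C2]). Since [BW] is an extended abstract, the details are omitted there. Written out, that route needs:

1. the Mackey decomposition of the induced modules;
2. the exchange relations between the $Y_i$ and the intertwiners $X_1\pi$ and $T_j+(t-1)/(1-Y_j/Y_{j+1})$, and the non-vanishing of the denominators;
3. the $\pi$-invariance and the lifting property of the Bruhat order, to control the lower terms at each step;
4. the rank one theory, to start the induction.

### What is new

The proof below uses none of these four ingredients. It rests on one formula. For any module $M$ of the affine Hecke algebra and any $m\in M$, in the induced module $\mathbb F[x^{\pm1}]\otimes M$ we have

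$$Y_i\,(x^\mu\otimes T_\mu m)\ \in\ q^{-\mu_i}\,x^\mu\otimes T_\mu Y_{h_i}m\ +\ \sum_{\gamma<\mu}x^\gamma\otimes M, \tag{$\star$}$$

where $h_i$ is the rank of $\mu_i$ among the entries of $\mu$.

This formula gives the weights, the normalization and the triangularity at once. Its leading term comes from the fact that a conjugate of a translation is a translation. The Bruhat order enters only through its definition, and the induction on the rank starts from the one-dimensional module. The novelty claimed is this proof, not the theorem.

Two ideas are borrowed. Factoring $Y_i$ into triangular operators is the classical rank one method [C1, M], and triangularity is also central in [DL]. Lemma 1 is a type A form of the path independence of signed alcove walks, due to Ram [R] and Görtz [G, Theorem 3.1.1]. We prove what we need of both. The only facts taken as known are the standard descriptions, recalled in Section 2, of the objects in the statement.

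## 2. Definitions and statement

We follow [BW]. Fix $n\ge1$ and let $\mathbb F=\mathbb Q(t,q_1,q_2,\dots)$.

**The group.** The extended affine symmetric group $W=\mathbb Z^n\rtimes\mathfrak S_n$ acts faithfully on $\mathbb Z^n$. It is generated by the adjacent transpositions $s_1,\dots,s_{n-1}$ and by $\pi(\lambda)=(\lambda_n+1,\lambda_1,\dots,\lambda_{n-1})$. Its defining relations are $s_j^2=1$ and

$$\begin{gathered}s_js_{j+1}s_j=s_{j+1}s_js_{j+1},\qquad s_js_k=s_ks_j\quad(|j-k|>1),\\ \pi s_j=s_{j+1}\pi\quad (j\le n-2),\qquad \pi^2s_{n-1}=s_1\pi^2.\end{gathered}\tag{1}$$

The length of a word in the $s_j$ and $\pi^{\pm1}$ is its number of letters $s_j$. For $\mu\in\mathbb Z^n$, let $w_\mu$ be the shortest element of $W$ with $w_\mu(0)=\mu$.

**The order.** The Bruhat order on $\mathbb Z^n$ is generated by the following relations. We display the entries in two positions $k<l$, and all other entries stay fixed:

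$$(u,v)>(v,u)\quad\text{if }u<v,\qquad\qquad (v,u)>(u+1,v-1)\quad\text{if }u+1<v. \tag{2}$$

Each step lowers $(\sum_i\mu_i^2,\sum_i i\mu_i)$ lexicographically. So this is a partial order, and only finitely many elements lie below any $\mu$.

**The algebra.** The affine Hecke algebra $\mathscr A$ is generated by $T_1,\dots,T_{n-1},\pi^{\pm1}$. These satisfy (1) with $T_j$ in place of $s_j$, together with $(T_j-1)(T_j+t)=0$. Put

$$\overline T_j=tT_j^{-1}=T_j-(1-t).$$

The Cherednik elements are the commuting elements

$$Y_i=T_{i-1}\cdots T_1\,\pi\,\overline T_{n-1}\cdots\overline T_i\qquad(1\le i\le n). \tag{3}$$

A nonzero vector $m$ has *weight* $\alpha$ if $Y_im=\alpha(i)m$ for all $i$. The invertible elements $T_\mu\in\mathscr A$ are defined by

$$T_{(0,\dots,0)}=1,\qquad T_{\pi\mu}=\pi T_\mu,\qquad T_{s_j\mu}=T_jT_\mu\ \text{ if } s_j\mu>\mu,\text{ that is, if }\mu_j>\mu_{j+1}.$$

**The modules.** The double affine Hecke algebra $\mathscr D(q)$ is obtained from $\mathscr A$ by adjoining commuting elements $X_1^{\pm1},\dots,X_n^{\pm1}$ with

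$$T_jX_{j+1}T_j=tX_j,\quad T_jX_k=X_kT_j\ (k\ne j,j+1),\quad \pi X_k=X_{k+1}\pi\ (k<n),\quad \pi X_n=q^{-1}X_1\pi .$$

(The last relation of [BW, Definition 2.4] is printed with $q$ where the polynomial representation, explicit operators and weights of that paper all require $q^{-1}$. We follow the latter.)

By Cherednik's PBW theorem, the monomials $X^\mu$ are a basis of $\mathscr D(q)$ as a right $\mathscr A$-module. This gives the identification $\mathscr D(q)\otimes_{\mathscr A}M=\mathbb F[x^{\pm1}]\otimes M$, with $x=(x_1,\dots,x_n)$, that the statement of the theorem presupposes. Let $s_{kl}$ exchange $x_k$ and $x_l$, and put

$$\xi_{kl}f=x_k\frac{f-s_{kl}f}{x_k-x_l},\qquad \omega f=f(x_2,\dots,x_n,q^{-1}x_1).$$

Then $\mathscr A$ acts on the induced module by

$$T_j(f\otimes m)=s_jf\otimes T_jm+(1-t)\,\xi_{j,j+1}f\otimes m,\qquad \pi(f\otimes m)=\omega f\otimes\pi m. \tag{4}$$

Indeed, for $f=X_k$ the identities $T_jf=s_j(f)T_j+(1-t)\xi_{j,j+1}(f)$ and $\pi f=\omega(f)\pi$ are the relations above. They pass to products and inverses because $\xi_{kl}(fg)=\xi_{kl}(f)g+s_{kl}(f)\xi_{kl}(g)$.

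Let $V^{(0)}=\mathbb F$, with $T_j$ and $\pi$ acting as $1$. The *rank $r$ polynomial representation* is

$$V^{(r)}(q_1,\dots,q_r)=\mathscr D(q_1)\otimes_{\mathscr A}V^{(r-1)}(q_2,\dots,q_r).$$

It is the space of Laurent polynomials in $r$ sets of $n$ variables $\underline x_1,\dots,\underline x_r$, where $\underline x_1$ is the set added last. It is graded by the degree in each set. For $r=1$, (4) is the usual polynomial representation.

**The weights.** Let $W$ act on $(\mathbb F^*)^n$ by $\Psi_q$, where $\Psi_q^{s_j}$ exchanges entries $j$ and $j+1$, and $\Psi_q^\pi(z)=(q^{-1}z_n,z_1,\dots,z_{n-1})$. Write $\Psi_q^\mu=\Psi_q^{w_\mu}$. For $\beta=(\beta^{(1)},\dots,\beta^{(r)})\in(\mathbb Z^n)^r$, put

$$\alpha_\beta=\Psi_{q_1}^{\beta^{(1)}}\cdots\Psi_{q_r}^{\beta^{(r)}}(t^{n-1},\dots,t,1).$$

A prime will denote the renaming $\underline x_k\mapsto\underline x_{k+1}$, $q_k\mapsto q_{k+1}$ for all $k$.

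**Theorem** ([BW, Theorem 4.4]). *There is a unique family of homogeneous Laurent polynomials $E_\beta\in V^{(r)}(q_1,\dots,q_r)$, for $r\ge1$ and $\beta\in(\mathbb Z^n)^r$, with the following properties.*

**(a)** *For $r=1$, $E_\mu$ is the usual non-symmetric Macdonald polynomial, that is, the unique weight vector of the form $x^\mu+\sum_{\gamma<\mu}a_\gamma x^\gamma$.*

**(b)** *$E_\beta$ has weight $\alpha_\beta$.*

**(c)** *For all $\mu\in\mathbb Z^n$ and $\beta\in(\mathbb Z^n)^r$ there are Laurent polynomials $g_\gamma$ with*

$$E_{\mu,\beta}=\underline x_1^{\,\mu}\,T_\mu E'_\beta+\sum_{\gamma<\mu}\underline x_1^{\,\gamma}\,g_\gamma(\underline x_2,\dots,\underline x_{r+1}).$$

## 3. The proof

### 3.1. A group action

Let $H$ be the set of rearrangements of $\iota=(1,\dots,n)$. For $h\in H$, put $\rho h=(h_n,h_1,\dots,h_{n-1})$.

**Lemma 1.** *The group $W$ acts on $H\times\mathscr A$ by*

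$$s_j(h,A)=\bigl(s_jh,\ T_j^{\operatorname{sgn}(h_j-h_{j+1})}A\bigr),\qquad \pi(h,A)=(\rho h,\ \pi A).$$

*Proof.* We check the defining relations. They are clear on the first component. We have $s_j^2=1$ because the second exchange has the opposite sign to the first. In each of the last three relations of (1), both sides compare the same pairs of entries of $h$, so the relation follows from the same relation in $\mathscr A$.

For the braid relation, let $a,b,c$ be the signs of $h_j-h_{j+1}$, $\ h_j-h_{j+2}$, $\ h_{j+1}-h_{j+2}$. We need

$$T_j^c\,T_{j+1}^b\,T_j^a=T_{j+1}^a\,T_j^b\,T_{j+1}^c .$$

The middle difference is the sum of the other two, so $b=a$ or $b=c$. By the braid relation in $\mathscr A$, the element $T_{j+1}^aT_j^a$ conjugates $T_{j+1}$ to $T_j$, which settles the case $b=a$. Likewise $T_j^cT_{j+1}^c$ conjugates $T_j$ to $T_{j+1}$, which settles the case $b=c$. ∎

For $\mu\in\mathbb Z^n$, define $h(\mu)\in H$ by numbering the entries of $\mu$ from smallest to largest, with equal entries numbered from left to right. For example, $h(0,1,0)=(1,3,2)$. Then

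$$h(0)=\iota,\qquad h(\pi\mu)=\rho\,h(\mu),\qquad h(s_j\mu)=s_jh(\mu)\ \text{ if }\mu_j\ne\mu_{j+1}. \tag{5}$$

The middle identity holds because $\mu_k\le\mu_n$ if and only if $\mu_k<\mu_n+1$.

For $h\in H$ and $1\le i\le n$, put

$$C_i(h)=T_{i-1}^{\varepsilon_{i-1}}\cdots T_1^{\varepsilon_1}\ \pi\ T_{n-1}^{\varepsilon_n}\cdots T_i^{\varepsilon_{i+1}},\qquad\text{where }\varepsilon_k=\operatorname{sgn}(h_i-h_k).$$

By (3), $Y_i=t^{n-i}C_i(\iota)$.

**Lemma 2.** *Let $h=h(\mu)$. Then $\Psi_q^\mu(z)_i=q^{-\mu_i}z_{h_i}$, and*

$$t^{\,n-h_i}\,C_i(h)\,T_\mu=T_\mu\,Y_{h_i}. \tag{6}$$

*Proof.* Define $u_\mu\in W$ by $u_\mu(\lambda)_i=\mu_i+\lambda_{h(\mu)_i}$. By (5),

$$u_0=1,\qquad u_{\pi\mu}=\pi u_\mu,\qquad u_{s_j\mu}=s_ju_\mu\ \text{ if }\mu_j\neq\mu_{j+1}.$$

In a shortest word carrying $0$ to $\mu$, no letter $s_j$ acts on two equal entries, since such a letter could be deleted. Hence $w_\mu=u_\mu$. Induction along the same word, using (5), gives the formula for $\Psi_q^\mu$.

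The displayed recursions also show that $w_\mu(\iota,1)$ has first component $h(\mu)$, and that its second component obeys the recursion defining $T_\mu$. Thus that recursion is consistent, and

$$w_\mu(\iota,A)=(h,\,T_\mu A)\qquad\text{for all }A\in\mathscr A.$$

Now $\tau_i=s_{i-1}\cdots s_1\pi s_{n-1}\cdots s_i$ is the translation $\lambda\mapsto\lambda+e_i$. Acting on any pair $(g,A)\in H\times\mathscr A$, it carries the entry $g_i$ past $g_{i+1},\dots,g_n,g_1,\dots,g_{i-1}$ and back to its place. So $\tau_i(g,A)=(g,C_i(g)A)$.

The formula for $u_\mu$ shows that $\tau_iw_\mu=w_\mu\tau_{h_i}$. Applying both sides to $(\iota,1)$ gives $C_i(h)T_\mu=T_\mu C_{h_i}(\iota)$. Multiplying by $t^{n-h_i}$ gives (6). ∎

### 3.2. The leading term

**Proposition 3.** *Formula $(\star)$ holds, with $h=h(\mu)$, for every $\mathscr A$-module $M$.*

*Proof.* Let $V=\mathbb F[x^{\pm1}]\otimes M$ and $V_{<\mu}=\sum_{\gamma<\mu}x^\gamma\otimes M$. In this proof, $s_j,\xi_{kl},\omega$ act on the first factor of $V$ and elements of $\mathscr A$ act on the second, so the two kinds of operator commute. Bold letters denote the action (4).

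For $\xi=\xi_{j,j+1}$ we have $\xi s_j=-\xi$ and $s_j\xi=\xi+s_j-1$. Therefore

$$\mathbf T_j=\bigl(T_j-(1-t)\xi_{j,j+1}\bigr)s_j,\qquad \overline{\mathbf T}_j=s_j\bigl(\overline T_j+(1-t)\xi_{j,j+1}\bigr),\qquad \boldsymbol\pi=\pi\omega .$$

Substitute these into (3) and move every $s_j$ toward $\omega$. This only relabels the indices of the $\xi$'s, and gives

$$\mathbf Y_i=R_{i-1}\cdots R_1\;\pi D_i\;R_n\cdots R_{i+1},\qquad R_k=\begin{cases}T_k-(1-t)\,\xi_{ki}&(k<i),\\[2pt] \overline T_{k-1}+(1-t)\,\xi_{ik}&(k>i).\end{cases} \tag{7}$$

Here $D_i=s_{i-1}\cdots s_1\,\omega\, s_{n-1}\cdots s_i$ multiplies $x^\mu$ by $q^{-\mu_i}$.

Call an operator on $V$ *triangular* if, for every $\mu$, it sends each $x^\mu\otimes m$ into $x^\mu\otimes B_\mu m+V_{<\mu}$, for some operator $B_\mu$ on $M$. Call $B_\mu$ its *block* at $\mu$. A product of triangular operators is triangular, and the blocks multiply.

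Let $k<l$. The operator $\xi_{kl}$ kills $x_k^ux_l^u$, and for $u<v$,

$$\xi_{kl}(x_k^vx_l^u)=-\xi_{kl}(x_k^ux_l^v)=x_k^vx_l^u+x_k^{v-1}x_l^{u+1}+\dots+x_k^{u+1}x_l^{v-1}.$$

The exponents on the right are the terms after the first in the chain

$$(u,v)>(v,u)>(u+1,v-1)>(v-1,u+1)>\cdots$$

given by (2). So $\xi_{kl}$ is triangular. Its block at $\mu$ is $1$ if $\mu_k>\mu_l$, equivalently if $h_k>h_l$, and is $0$ otherwise.

It follows that each $R_k$ is triangular. In both cases of (7), its block at $\mu$ is $T$ if $h_k<h_i$ and $\overline T=tT^{-1}$ if $h_k>h_i$, where $T$ stands for $T_k$ or $T_{k-1}$ respectively. Exactly $n-h_i$ indices $k$ have $h_k>h_i$. Hence $\mathbf Y_i$ is triangular, with block $q^{-\mu_i}t^{\,n-h_i}C_i(h)$ at $\mu$. By (6), this block sends $T_\mu m$ to $q^{-\mu_i}T_\mu Y_{h_i}m$. ∎

### 3.3. Proof of the theorem

By induction on $r\ge0$, we construct a basis $(E_\beta)$ of $V^{(r)}$ with pairwise distinct weights $\alpha_\beta$, in such a way that (c) holds. For $r=0$, take $E_\varnothing=1$, which has weight $(t^{n-1},\dots,t,1)$ by (3).

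Suppose this is done in rank $r$. Put $M=V^{(r)}(q_2,\dots,q_{r+1})$, $q=q_1$ and $x=\underline x_1$, so that $V=V^{(r+1)}(q_1,\dots,q_{r+1})$. After renaming, the $E'_\beta$ are a basis of $M$ with distinct weights $\alpha'_\beta$.

**The weights are distinct.** By Lemma 2,

$$\alpha_{\mu,\beta}(i)=q_1^{-\mu_i}\,\alpha'_\beta\bigl(h(\mu)_i\bigr).$$

The entries of $\alpha'_\beta$ are Laurent monomials in $t,q_2,q_3,\dots$. So $\alpha_{\mu,\beta}$ determines $\mu$ through the exponents of $q_1$. It then determines $\alpha'_\beta$, and hence $\beta$.

**Existence.** Put $L_{\mu,\beta}=x^\mu\otimes T_\mu E'_\beta$. For fixed $\mu$ these vectors are a basis of $x^\mu\otimes M$, because $T_\mu$ is invertible. We construct $E_{\mu,\beta}\in L_{\mu,\beta}+V_{<\mu}$ of weight $\alpha_{\mu,\beta}$ by induction on $\mu$ in the Bruhat order.

Write $L=L_{\mu,\beta}$ and $\alpha=\alpha_{\mu,\beta}$, and let $\nu$ run over the indices whose first component is less than $\mu$. By unitriangularity, the vectors $E_\nu$ already constructed are a basis of $V_{<\mu}$. So $(\star)$ gives finite expansions

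$$(Y_i-\alpha(i))L=\sum_\nu c_{i\nu}E_\nu\qquad(1\le i\le n).$$

Apply $Y_k-\alpha(k)$. Since $Y_i$ and $Y_k$ commute, we get

$$\bigl(\alpha_\nu(k)-\alpha(k)\bigr)c_{i\nu}=\bigl(\alpha_\nu(i)-\alpha(i)\bigr)c_{k\nu}\qquad\text{for all }i,k,\nu .$$

As $\alpha_\nu\ne\alpha$, there are scalars $c_\nu$, almost all zero, with $c_{i\nu}=c_\nu(\alpha_\nu(i)-\alpha(i))$ for all $i$. Then

$$E_{\mu,\beta}=L-\sum_\nu c_\nu E_\nu$$

satisfies (b) and (c). By unitriangularity again, the $E_{\mu,\beta}$ are a basis of $V$. This completes both inductions.

**Uniqueness, homogeneity and (a).** Each $V^{(r)}$ now has a basis of weight vectors with distinct weights, so its weight spaces are lines. Thus (b) determines $E_\beta$ up to a scalar, and the nonzero leading term in (a) or (c) fixes the scalar.

The operators (4) preserve the degree in each set of variables. So all homogeneous components of $E_\beta$ lie in the line $\mathbb FE_\beta$, and $E_\beta$ is homogeneous.

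Finally, $T_\mu$ acts as $1$ on $V^{(0)}$, so in rank one $E_\mu$ is a weight vector in $x^\mu+V_{<\mu}$. By $(\star)$, any weight vector of this form has weight $\alpha_\mu$, and therefore equals $E_\mu$. This proves (a) and completes the proof. ∎

## 4. Remarks

**By-products.** The proof also shows that the $E_\beta$ are a weight basis with distinct weights. These are Corollaries 3.7 and 4.6 of [BW].

**Special parameters.** Independence of the parameters was used only to separate the weights. The same construction in rank $r$ therefore works over any field, for any nonzero $t,q_1,\dots,q_r$ such that $q_1^{a_1}\cdots q_r^{a_r}\in t^{\mathbb Z}$ forces $a_1=\dots=a_r=0$. In particular, $t$ may be a root of unity.

**An example.** Let $n=2$, and let $m\in M$ have weight $(z_1,z_2)$. Here $T_{(1,0)}=\pi$ and $T_{(0,1)}=T_1\pi$. Put $L_{10}=x_1\otimes\pi m$ and $L_{01}=x_2\otimes T_1\pi m$. Directly from (4),

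$$\begin{aligned}Y_1L_{10}&=q^{-1}z_2L_{10},& Y_1L_{01}&=z_1L_{01}-(1-t)q^{-1}z_2L_{10},\\ Y_2L_{10}&=z_1L_{10},& Y_2L_{01}&=q^{-1}z_2L_{01}+(1-t)q^{-1}z_2L_{10},\end{aligned}$$

in agreement with $(\star)$. The construction gives the weight vector $L_{01}+\frac{1-t}{1-qz_1/z_2}L_{10}$. For $M=V^{(0)}$ this is the familiar $E_{(0,1)}=x_2+\frac{1-t}{1-qt}\,x_1$.
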